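\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\colex}{colex}
\DeclareMathOperator{\Shift}{Shift}
\DeclareMathOperator{\init}{in}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Higher weights of determinantal codes]{Lex spaces compute the
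higher weights of determinantal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We determine all higher weights of determinantal and
Pfaffian codes over every finite field, by finding the spaces of
matrices of each dimension that contain the most matrices of small rank.

\section{Introduction}

Let $\F$ be the field with $q$ elements, fix integers
$1\leq\ell\leq m$, and let $\Mat_{\ell,m}$ be the space of
$\ell\times m$ matrices over $\F$. For a set $L$ of matrices, let
$N_t(L)$ be the number of matrices in $L$ of rank at most $t$, and put
$\nu_t(\ell,m)=N_t(\Mat_{\ell,m})$.

The higher weights $d_1<d_2<\cdots$ of a linear code \cite{We} measure
the smallest supports of its subcodes. When the code comes from a
projective variety, computing $d_r$ amounts to finding the largest
number of rational points on a linear section of codimension $r$
\cite{TV}. Beelen, Ghorpade, and Hasan \cite{BGH} introduced the
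\emph{determinantal code} $C_{\det}(t;\ell,m)$, which comes from the
variety of $\ell\times m$ matrices of rank at most $t$. The following
problem is studied in \cite{BGH,BG}.

\begin{problem}\label{detproblem}
Determine the higher weights of $C_{\det}(t;\ell,m)$. Equivalently,
for each $s$, find the maximum of $N_t(L)$ over the $s$-dimensional
subspaces $L$ of $\Mat_{\ell,m}$.
\end{problem}

For $t=1$ the code is a product of two simplex codes, so its weights
follow from Schaathun's theorem on product codes \cite{Sc}. For general
$t$, Beelen and Ghorpade \cite{BG} found the first $m+1$ weights and the
last $tm$ weights. To our knowledge, for $2\leq t\leq\ell-2$ the range
$m+2\leq r<(\ell-t)m$ has remained open.

The alternating $n\times n$ matrices of rank at most $2t$ give a second
family of codes, which we call the \emph{Pfaffian codes}
$C_{\mathrm{Pf}}(t;n)$.

\begin{problem}\label{pfproblem}
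Determine the higher weights of $C_{\mathrm{Pf}}(t;n)$.
\end{problem}

Beelen and Singh \cite{BS} found $d_1$ for odd $q$. For $t=1$ this is the
code of the Grassmannian of planes. In that case Ghorpade, Johnsen,
Patil, and Pillai \cite{GJPP}, building on \cite{HJR}, express each weight
as a minimum over certain diagrams, and show that two diagrams suffice
when $q$ is large.

The least weight-like case of Problem \ref{detproblem} is classical.
Flanders \cite{Fl} and, over arbitrary fields, Meshulam \cite{Me} proved
that a space in which every matrix has rank at most $t$ has dimension at
most $tm$. The matrices supported on the first $t$ rows attain this
bound. More generally, let the \emph{lex space} $\Lex_{\ell,m}(s)$
consist of the matrices supported on the first $s$ positions, read row
by row. Since lex ideals maximize all graded Betti numbers at once, we
are led to ask:

\begin{question}\label{thequestion}
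Does $\Lex_{\ell,m}(s)$ maximize all of the numbers $N_t$ at once, among
the subspaces of $\Mat_{\ell,m}$ of dimension $s$?
\end{question}

Our main result, Theorem \ref{main}, is that it does, even among affine
subspaces. This solves Problem \ref{detproblem} for all parameters: if
$\ell m-r=um+v$ with $0\leq v<m$, then
\begin{equation}\label{theformula}
d_r\bigl(C_{\det}(t;\ell,m)\bigr)=
\frac{\nu_t(\ell,m)-\nu_t(u,m)-q^{u}(q^{v}-1)\,\nu_{t-1}(u,m-1)}{q-1}.
\end{equation}
In Theorem \ref{altmain} we show that for alternating matrices one of
two explicit spaces is always extremal. This solves Problem
\ref{pfproblem} for all parameters. In particular, the two diagrams of
\cite{GJPP} suffice for every $q$.

The strategy is the one Mermin and Murai \cite{MM} used to prove the
Lex-Plus-Powers Conjecture for pure powers. They degenerate an ideal to
a monomial ideal $I$ and then move it toward a Borel ideal, two variables
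at a time, by a version of the shifting of Erd\H{o}s, Ko, and Rado
\cite{EKR}. If $\sigma$ exchanges the two variables, a shift preserves
$I\cap\sigma(I)$ and $I+\sigma(I)$. A Mayer--Vietoris argument, which
goes back to Murai and Hibi \cite{MH}, is then used to show that the Betti
numbers do not drop. We let the point counts $N_t$ play the part of the
Betti numbers. Point counts are not semicontinuous, so each step needs a
new proof. The central one is Lemma \ref{keylemma}, which compares a pair
of subspaces with their sum and intersection.

Several other ideas have precedents. Leading entries of matrix spaces
are used in \cite{Me}, and matrices on Ferrers diagrams are counted by
rank in \cite{Ha}. Homogenizing linear conditions and counting zeros by
character sums are standard in the study of analytic rank (see
\cite{Lo}). Our extremal shapes are those found by Ahlswede and Katona
\cite{AK} for pairs of adjacent edges in graphs, and by Keough and
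Radcliffe \cite{KR} for matchings; those papers also reduce first to
shifted graphs. The proofs below are self-contained.

Section 2 fixes notation. In section 3 we reduce to spaces spanned by
coordinates, and in section 4 we reduce to shifted ones. Sections 5 and 6
treat rectangular and alternating matrices, respectively. Section 7
gives an application to $p$-groups, and section 8 lists some problems
that we leave open.

\section{Background and Notation}

We write $[n]=\{1,\dots,n\}$. Affine subspaces are always nonempty.

\begin{definition}
Let $Z$ be a spanning subset of a finite-dimensional $\F$-vector space
$V$, closed under scalar multiplication. Choose nonzero vectors
$z_1,\dots,z_k$, one on each line through the origin contained in $Z$.
The \emph{code of $Z$} is $\{(f(z_1),\dots,f(z_k)):f\in V^*\}$. Its
\emph{$r^{\mathrm{th}}$ higher weight} $d_r$ is the least number of
coordinates on which an $r$-dimensional subcode is not identically zero.
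\end{definition}

An $r$-dimensional subcode corresponds to the subspace $L\subset V$ of
codimension $r$ on which its linear forms vanish. Hence
\begin{equation}\label{weights}
d_r=\frac{1}{q-1}\Bigl(|Z|-\max_{\operatorname{codim}L=r}|Z\cap L|\Bigr).
\end{equation}

A square matrix $M$ is \emph{alternating} if $M^T=-M$ and its diagonal is
zero. Such a matrix has even rank. Let $\Alt_n$ be the space of
alternating $n\times n$ matrices. For $1\leq t\leq\ell$, the code
$C_{\det}(t;\ell,m)$ is the code of $\{M\in\Mat_{\ell,m}:\rk M\leq t\}$.
(It is denoted $\widehat C_{\det}(t;\ell,m)$ in \cite{BG}.) For
$1\leq t\leq n/2$, the code $C_{\mathrm{Pf}}(t;n)$ is the code of
$\{M\in\Alt_n:\rk M\leq 2t\}$.

\begin{notation}
Let $\mu_j(u,m)$ be the number of $u\times m$ matrices of rank $j$, so
that $\nu_t(u,m)=\sum_{j=0}^t\mu_j(u,m)$. Put
$\alpha_t(n)=N_{2t}(\Alt_n)$. Matrices with no rows or no columns are
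allowed and have rank zero. These numbers are classical (see
\cite{BG,DG}):
\[
\mu_j(u,m)=\prod_{i=0}^{j-1}\frac{(q^u-q^i)(q^m-q^i)}{q^j-q^i},\qquad
\alpha_t(n)=\sum_{j=0}^t q^{j(j-1)}
\frac{\prod_{i=0}^{2j-1}(q^{n-i}-1)}{\prod_{i=1}^{j}(q^{2i}-1)}.
\]
\end{notation}

\begin{definition}
For finite sets of matrices $L$ and $L'$, we write $L\preceq L'$ if
$|L|=|L'|$ and $N_t(L)\leq N_t(L')$ for all $t$.
\end{definition}

This relation is transitive. It is unaffected by transposing the
matrices of either set, or by deleting zero rows and columns.

\begin{lemma}\label{abel}
Suppose that $L\preceq L'$, that all matrices in $L$ and $L'$ have rank
at most $k$, and that $f(0)\geq\cdots\geq f(k)$ are real numbers. Then
$\sum_{M\in L}f(\rk M)\leq\sum_{M\in L'}f(\rk M)$.
\end{lemma}

\begin{proof}
The left side is $f(k)|L|+\sum_{t=0}^{k-1}(f(t)-f(t+1))N_t(L)$, and the
right side is the same expression in $L'$.
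\end{proof}

\begin{definition}
A \emph{diagram} is a subset $D$ of the box $[\ell]\times[m]$. Let
$\Mat(D)$ be the space of matrices whose entries outside $D$ are zero.
We call $D$ \emph{Ferrers} if $(i,j)\in D$ implies $(i',j')\in D$ whenever
$1\leq i'\leq i$ and $1\leq j'\leq j$. The \emph{lex diagram} of size $s$
consists of the first $s$ cells in the order
$(1,1),\dots,(1,m),(2,1),\dots$. Its space is $\Lex_{\ell,m}(s)$.
\end{definition}

\begin{definition}
A \emph{graph} $G$ on $[n]$ is a set of two-element subsets
$ij=\{i,j\}$. Let $\Alt(G)$ be the space of all $M\in\Alt_n$ with
$M_{ij}=0$ for $ij\notin G$. It has dimension $|G|$. The graphs
$\lex_n(s)$ and $\colex_n(s)$ consist, respectively, of the first $s$
edges in the orders
\[
12,\,13,\,\dots,\,1n,\,23,\,24,\,\dots\qquad\text{and}\qquad
12,\,13,\,23,\,14,\,24,\,34,\,\dots.
\]
\end{definition}

The next construction lets us handle both kinds of matrices together in
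sections 3 and 4.

\begin{construction}\label{doubling}
For $M\in\Mat_{\ell,m}$, set
\[
\widehat M=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix}\in\Alt_{\ell+m}.
\]
Then $\rk\widehat M=2\rk M$, so $L\preceq L'$ if and only if
$\widehat L\preceq\widehat{L'}$. This map identifies $\Mat(D)$ with
$\Alt(G)$, where $G=\{\{i,\ell+j\}:(i,j)\in D\}$. Diagrams thus
correspond to subgraphs of the complete bipartite graph with sides
$[\ell]$ and $\{\ell+1,\dots,\ell+m\}$.
\end{construction}

Finally, we record how the rank changes when an alternating matrix $P$
is bordered. The column space of $P$ carries the alternating form
$\omega_P(P\xi,P\eta)=\xi^TP\eta$. This is well defined because
$\xi^TP\eta=-(P\xi)^T\eta$.

\begin{lemma}\label{border}
Let $P\in\Alt_k$ have rank $2\rho$ and column space $R$. For
$x,y\in\F^k$ and $c\in\F$, put
\[
M_1=\begin{pmatrix}P&x\\-x^T&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}P&x&y\\-x^T&0&c\\-y^T&-c&0\end{pmatrix}.
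\]
Then:
\begin{itemize}
\item[(i)] $\rk M_1=2\rho$ if $x\in R$, and $\rk M_1=2\rho+2$ otherwise.
\item[(ii)] $\rk M_2=2\rho$ if $x,y\in R$ and $c=\omega_P(x,y)$.
\item[(iii)] $\rk M_2=2\rho+4$ if $x$ and $y$ are linearly independent
modulo $R$.
\item[(iv)] $\rk M_2=2\rho+2$ in all remaining cases.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $x=P\xi$. Then $M_1=(I\ \ \xi)^TP\,(I\ \ \xi)$. Its column
space is $\{(z,\omega_P(x,z)):z\in R\}$, of dimension $2\rho$.

Suppose that $x\notin R$. Then $\rk M_1>2\rho$, and the column space of
$M_1$ lies in $(R+\F x)\oplus\F$, which has dimension $2\rho+2$. The rank
is even, so these two spaces are equal.

This proves (i). To obtain the other statements, apply (i) with $M_1$
in place of $P$ and $(y,c)$ in place of $x$.
\end{proof}

\section{Initial spaces}

The aim of this section is the following reduction.

\begin{proposition}\label{tograph}
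Let $H$ be a graph on $[n]$, and let $L$ be an affine subspace of
$\Alt(H)$. Then there is a graph $G\subset H$ with $L\preceq\Alt(G)$.
\end{proposition}

For $a\in[n]$, let $\pi_a:\Alt_n\to\Alt_n$ replace row $a$ and column $a$
by zeros. The $\pi_a$ are commuting idempotent linear maps.

\begin{definition}
Let $L\subset\Alt_n$ be a coset of a linear subspace $V$. The
\emph{initial space} of $L$ at $a$ is the affine subspace
\[
\init_a(L)=\pi_a(L)+(V\cap\ker\pi_a).
\]
\end{definition}

\begin{lemma}\label{initial}
$L\preceq\init_a(L)$.
\end{lemma}

\begin{proof}
Put $K=V\cap\ker\pi_a$. Both spaces have image $\pi_a(L)$ under $\pi_a$.
Fix $P$ in this image. The fiber over $P$ is $P+K$ in $\init_a(L)$, and it
is $P+X_0+K$ in $L$, for some $X_0\in\ker\pi_a$. In particular,
$|L|=|\init_a(L)|$.

Fix $t$, and let $E=\{X\in\ker\pi_a:\rk(P+X)\leq 2t\}$. If $\rk P>2t$,
then $E$ is empty. If $\rk P<2t$, then $E=\ker\pi_a$. If $\rk P=2t$,
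then by Lemma \ref{border}(i) the set $E$ consists of the $X$ whose
$a^{\mathrm{th}}$ column lies in the column space of $P$. So $E$ is either
empty or a linear subspace. Hence $(X_0+K)\cap E$ is either empty or a
coset of $K\cap E$, and
\[
|(X_0+K)\cap E|\leq|K\cap E|.
\]
Summing over $P$ gives $N_{2t}(L)\leq N_{2t}(\init_a(L))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tograph}]
Put $L'=\init_n\cdots\init_1(L)$. Then $L'\subset\Alt(H)$, and
$L\preceq L'$ by Lemma \ref{initial}.

The map $\pi_a$ sends every initial space at $a$ into itself. Also, if
$\pi_b$ sends a coset of $V$ into itself, then $\pi_b(V)\subset V$. As
$\pi_b$ commutes with $\pi_a$, it then sends the initial space at $a$ of
that coset into itself. Therefore $\pi_a(L')\subset L'$ for all $a$.

Since $\pi_1\cdots\pi_n=0$, the space $L'$ contains $0$ and so is linear.
It is therefore stable under $(1-\pi_i)(1-\pi_j)$ for $i\neq j$. This map
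keeps the entries in positions $(i,j)$ and $(j,i)$ and erases all
others. Hence $L'=\Alt(G)$ for some $G\subset H$.
\end{proof}

\section{Shifted graphs}

\begin{definition}[\cite{EKR}]
Let $G$ be a graph on $[n]$, and let $a<b$. The graph
$G'=\Shift_{a,b}(G)$ is defined as follows. For $i\notin\{a,b\}$,
\begin{align*}
ai\in G'&\iff ai\in G\text{ or }bi\in G,\\
bi\in G'&\iff ai\in G\text{ and }bi\in G.
\end{align*}
Any other pair belongs to $G'$ exactly when it belongs to $G$. We call
$G$ \emph{shifted} if $\Shift_{a,b}(G)=G$ for all $a<b$.
\end{definition}

Shifting preserves the number of edges. We prove the following
counterpart of Mermin and Murai's inequality for Betti numbers.

\begin{theorem}\label{shifting}
$\Alt(G)\preceq\Alt(\Shift_{a,b}(G))$.
\end{theorem}

The proof rests on an inequality for alternating maps.

\begin{lemma}\label{keylemma}
Let $\beta:U\times U\to W$ be an alternating bilinear map of
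finite-dimensional $\F$-vector spaces. For subspaces $A,B\subset U$, let
$z_\beta(A,B)$ be the number of pairs $(x,y)\in A\times B$ with
$\beta(x,y)=0$. Then
\[
z_\beta(A,B)\leq z_\beta(A+B,\,A\cap B).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F$. For $\phi\in W^*$,
let $r_\phi(A,B)$ be the rank of the pairing $\phi\circ\beta$ on
$A\times B$. Orthogonality of characters gives
\begin{equation}\label{characters}
z_\beta(A,B)
=\frac1{|W|}\sum_{\phi\in W^*}\sum_{x\in A}\sum_{y\in B}
\chi\bigl(\phi(\beta(x,y))\bigr)
=\frac{|A||B|}{|W|}\sum_{\phi\in W^*}q^{-r_\phi(A,B)}.
\end{equation}
Put $S=A+B$ and $C=A\cap B$. Since $|A||B|=|S||C|$, it is enough to show
that $r_\phi(S,C)\leq r_\phi(A,B)$ for each $\phi$.

Write $\perp$ for orthogonal complements with respect to
$\phi\circ\beta$. Left and right complements agree because this form is
alternating. The spaces $A\cap B^\perp$ and $B\cap A^\perp$ both lie in
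$S\cap C^\perp$, and their intersection is $C\cap S^\perp$. So we have
an exact sequence of Mayer--Vietoris type,
\[
0\to C\cap S^\perp\to(A\cap B^\perp)\oplus(B\cap A^\perp)\to
S\cap C^\perp .
\]
The middle term has dimension $\dim A+\dim B-2r_\phi(A,B)$. The
dimensions of the outer terms add up to $\dim S+\dim C-2r_\phi(S,C)$.
The first number is at most the second, and
$\dim A+\dim B=\dim S+\dim C$. Thus $r_\phi(S,C)\leq r_\phi(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifting}]
Put $G'=\Shift_{a,b}(G)$. Reorder the rows and columns so that $a$ and
$b$ come last, and write matrices in the form $M_2$ of Lemma
\ref{border}. Let $A,B\subset\F^{n-2}$ be the coordinate subspaces indexed
by the neighbors in $G$ of $a$ and of $b$, respectively, outside
$\{a,b\}$.

The pair $(x,y)$ ranges over $A\times B$ in $\Alt(G)$, and over
$(A+B)\times(A\cap B)$ in $\Alt(G')$. The choices for $P$ and $c$ are the
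same in both spaces: in particular, $c$ is arbitrary if $ab\in G$, and
$c=0$ otherwise.

Fix $t$ and $P$, with $\rk P=2\rho$ and column space $R$. We use Lemma
\ref{border} to compare the numbers of triples $(x,y,c)$ for which
$\rk M_2\leq 2t$.

If $\rho>t$, there are none in either space. If $\rho\leq t-2$, every
triple qualifies, and the two numbers are equal.

If $\rho=t-1$, the condition is that $\beta(x,y)=0$, where
\[
\beta(x,y)=\bar x\wedge\bar y\in\textstyle\bigwedge^2(\F^{n-2}/R).
\]
It does not involve $c$, so Lemma \ref{keylemma} gives the desired
inequality.

If $\rho=t$, the condition is that $x,y\in R$ and $c=\omega_P(x,y)$.
Define a form on $R$ by $\beta=0$ if $ab\in G$, and $\beta=\omega_P$
otherwise. The number of triples for $G$ is then
\begin{align*}
z_\beta(A\cap R,\,B\cap R)
&\leq z_\beta\bigl((A\cap R)+(B\cap R),\,A\cap B\cap R\bigr)\\
&\leq z_\beta\bigl((A+B)\cap R,\,A\cap B\cap R\bigr).
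\end{align*}
The first inequality is Lemma \ref{keylemma}, and the second comes from
an inclusion of subspaces. The last number counts the triples for $G'$.

Summing over $P$ finishes the proof.
\end{proof}

\begin{corollary}\label{toborel}\
\begin{itemize}
\item[(i)] For every affine subspace $L\subset\Alt_n$, there is a shifted
graph $G$ with $L\preceq\Alt(G)$.
\item[(ii)] For every affine subspace $L\subset\Mat_{\ell,m}$, there is a
Ferrers diagram $D\subset[\ell]\times[m]$ with $L\preceq\Mat(D)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Proposition \ref{tograph}, and then apply Theorem
\ref{shifting} as long as some shift changes the graph. Each change
lowers $\sum_{ij\in G}(i+j)$, so we reach a shifted graph.

For (ii), apply Proposition \ref{tograph} to $\widehat L$, taking $H$ to be
the complete bipartite graph of Construction \ref{doubling}. Then shift
only with pairs $a<b$ on the same side. The graph stays inside $H$, and
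when no such shift changes it, its diagram is Ferrers.
\end{proof}

\section{The higher weights of determinantal codes}

We can now answer Question \ref{thequestion}.

\begin{theorem}\label{main}
Let $1\leq\ell\leq m$, and let $L\subset\Mat_{\ell,m}$ be an affine
subspace of dimension $s$. Then $N_t(L)\leq N_t(\Lex_{\ell,m}(s))$ for
all $t$.
\end{theorem}

We pass from Ferrers diagrams to lex diagrams by compression, that is,
by replacing part of a diagram with the lex diagram of a smaller box.
The next lemma allows this when the rest of the diagram is a full row or
a full column.

\begin{lemma}\label{addrow}
For $L\subset\Mat_{k,w}$, let $L^+\subset\Mat_{k+1,w}$ be the set obtained
by adjoining an arbitrary first row to the matrices of $L$. If
$L,L'\subset\Mat_{k,w}$ and $L\preceq L'$, then $L^+\preceq(L')^+$. The
same holds for adjoining a column.
\end{lemma}

\begin{proof}
A new row leaves the rank unchanged if it lies in the row space, and
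otherwise raises the rank by one. So for $0\leq t\leq w$ we have
\[
N_t(L^+)=q^tN_t(L)+(q^w-q^t)N_{t-1}(L).
\]
Both coefficients are nonnegative. For columns, take transposes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\ell+m$. If $s\leq m$, the lex space contains $0$ and
all its matrices have rank at most one, so the theorem holds. This
covers $\ell=1$. Assume from now on that $s>m$, so that $\ell\geq2$.

We first note that $\Mat(D)\preceq\Lex_{\ell,m}(s)$ for a diagram $D$ of
size $s$ in each of the following two cases.
\begin{itemize}
\item[(A)] The first row of $D$ is full. Apply the inductive hypothesis
to the other $\ell-1$ rows, and then Lemma \ref{addrow}.
\item[(B)] The last row of $D$ is empty. Apply the inductive hypothesis
to the first $\ell-1$ rows.
\end{itemize}

By Corollary \ref{toborel}, we may assume that $L=\Mat(D)$ with $D$ Ferrers.
If neither (A) nor (B) holds, then the last column of $D$ is empty and
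the first column is full. If $\ell=m$, the transpose of $D$ satisfies
(A) and we are done. So assume that $\ell\leq m-1$. The inductive
hypothesis then applies to boxes of size $\ell\times(m-1)$.

Apply it to columns $1,\dots,m-1$. We get $\Mat(D)\preceq\Mat(D_1)$, where
$D_1$ is the lex diagram of size $s$ in $[\ell]\times[m-1]$. If $D_1$
satisfies (B), we are done. Otherwise its first column is full and
$s\geq(\ell-1)(m-1)+1$.

Now apply the inductive hypothesis to columns $2,\dots,m$ of $D_1$, and
restore the first column using Lemma \ref{addrow}. We get
$\Mat(D_1)\preceq\Mat(D_2)$, where $D_2$ consists of the full first
column together with the lex diagram of size $s-\ell$ in the remaining
$m-1$ columns.

We claim that $s-\ell\geq m-1$. If $\ell=2$, this follows from $s>m$. If
$\ell\geq3$, then $m\geq4$ and
\[
s-\ell\geq(\ell-1)(m-2)\geq2(m-2)\geq m-1.
\]
Hence $D_2$ satisfies (A), which completes the induction.
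\end{proof}

\begin{corollary}\label{detweights}
Formula \eqref{theformula} holds for every $q$, all
$1\leq t\leq\ell\leq m$, and all $1\leq r\leq\ell m$.
\end{corollary}

\begin{proof}
By \eqref{weights} and Theorem \ref{main}, we need only show that
\[
N_t(\Lex_{\ell,m}(um+v))=\nu_t(u,m)+q^u(q^v-1)\,\nu_{t-1}(u,m-1).
\]
In this space the first $u$ rows are arbitrary, row $u+1$ takes $q^v$
values, and the later rows vanish. The matrices in which row $u+1$ is
zero contribute $\nu_t(u,m)$. For each nonzero value of that row, a
change of basis in $\F^m$ turns it into $(1,0,\dots,0)$. The $u$ entries
above the $1$ then do not affect the rank, and the remaining
$u\times(m-1)$ block must have rank at most $t-1$.
\end{proof}

\begin{remark}
For $q=2$, the code $C_{\det}(2;4,5)$ has length $33015$ and dimension
$20$. The formula gives $d_1=13568$, as in \cite{BG}. The weights in the
previously open range are $d_7=30704$, $d_8=31440$, and $d_9=31808$.
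\end{remark}

\section{The higher weights of Pfaffian codes}

Throughout this section $n\geq2$. We deduce the following from
Theorem~\ref{main}.

\begin{theorem}\label{altmain}
Let $L\subset\Alt_n$ be an affine subspace of dimension $s$. Then
\[
L\preceq\Alt(\lex_n(s))\qquad\text{or}\qquad L\preceq\Alt(\colex_n(s)).
\]
\end{theorem}

For a diagram $D\subset[d]\times[n-d]$, let $G_d(D)$ be the graph
consisting of all edges inside $[d]$ and the edges $\{i,d+j\}$ with
$(i,j)\in D$. The graphs of this form are exactly those that contain
every edge inside $[d]$ and no edge inside $\{d+1,\dots,n\}$. The space
$\Alt(G_d(D))$ consists of the matrices
\[
M(P,Q)=\begin{pmatrix}P&Q\\-Q^T&0\end{pmatrix},\qquad
P\in\Alt_d,\quad Q\in\Mat(D).
\]

\begin{lemma}\label{split}\
\begin{itemize}
\item[(i)] If $Q\in\Mat_{d,n-d}$ has rank $j$, then the number of
$P\in\Alt_d$ with $\rk M(P,Q)\leq2t$ is
\[
f_{d,t}(j)=q^{\binom d2-\binom{d-j}2}\alpha_{t-j}(d-j).
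\]
\item[(ii)] If $D,D'\subset[d]\times[n-d]$ and $\Mat(D)\preceq\Mat(D')$,
then
\[
\Alt(G_d(D))\preceq\Alt(G_d(D')).
\]
\end{itemize}
\end{lemma}

\begin{proof}
A block diagonal congruence permutes the choices of $P$. So we may assume
that $Q=\left(\begin{smallmatrix}I_j&0\\0&0\end{smallmatrix}\right)$. Let
$P_j$ be $P$ with its first $j$ rows and columns deleted. Using the
blocks $\pm I_j$ to clear those rows and columns, we find that
\[
\rk M(P,Q)=2j+\rk P_j.
\]
This gives (i). Since $\rk P_j\leq\rk P_{j+1}+2$, the number $2j+\rk P_j$
is nondecreasing in $j$ for each $P$. Hence $f_{d,t}$ is nonincreasing.
Now (ii) follows from Lemma \ref{abel}, because
\[
N_{2t}(\Alt(G_d(D)))=\sum_{Q\in\Mat(D)}f_{d,t}(\rk Q).\qedhere
\]
\end{proof}

\begin{proposition}\label{twoends}
Let $1\leq d\leq n$, and suppose that $G_d(D)$ has $s$ edges.
\begin{itemize}
\item[(i)] If $d\leq n/2$, then $\Alt(G_d(D))\preceq\Alt(\lex_n(s))$.
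\item[(ii)] If $d\geq n/2$, then $\Alt(G_d(D))\preceq\Alt(\colex_n(s))$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (i) by induction on $d$. Since $d\leq n-d$, Theorem \ref{main}
and Lemma \ref{split} let us assume that $D$ is the lex diagram. If
$d=1$, or if row $d$ of $D$ is nonempty, then the first $d-1$ rows are
full and $G_d(D)=\lex_n(s)$. Otherwise the graph has no edge inside
$\{d,\dots,n\}$. It is then of the form $G_{d-1}(D')$, and the inductive
hypothesis applies.

We prove (ii) by descending induction on $d$. For $d=n$ the graph is
complete. Let $d<n$. Since $n-d\leq d$, we can apply Theorem \ref{main}
to the transpose of $D$. By Lemma \ref{split}, we may therefore assume that
$D$ is filled column by column. If its first column is not full, then
$G_d(D)=\colex_n(s)$. Otherwise the graph contains every edge inside
$[d+1]$. It is then of the form $G_{d+1}(D')$, and the inductive
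hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{altmain}]
By Corollary \ref{toborel}, we may assume that $L=\Alt(G)$ with $G$
shifted. If $ij\in G$ with $i<j$, then $i'j'\in G$ for all $i'<j'$ with
$i'\leq i$ and $j'\leq j$: first lower $i$, and then lower $j$.

Let $d$ be the largest integer with $\{d-1,d\}\in G$, or let $d=1$ if $G$
is empty. Then $G$ contains every edge inside $[d]$ and no edge inside
$\{d,\dots,n\}$. Thus $G=G_d(D)$ for some $D$, and Proposition
\ref{twoends} applies.
\end{proof}

To state the weights, we put
\[
\gamma_t(u,n)=\sum_{j=0}^{\min(t,u)}\mu_j(u,n-u)\,f_{u,t}(j)
\qquad(0\leq u\leq n).
\]
By Lemma \ref{split}(i), this counts the matrices $M(P,Q)$ of rank at most
$2t$ with $P\in\Alt_u$ and $Q\in\Mat_{u,n-u}$.

\begin{corollary}\label{pfweights}
Let $1\leq t\leq n/2$ and $1\leq r\leq\binom n2$. Write
\[
\binom n2-r=\binom u2+u(n-u)+v=\binom d2+e,
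\]
where $u\geq 0$, $0\leq v<n-u-1$, and $0\leq e<d$. Put
\begin{align*}
X&=\gamma_t(u,n)+q^{2u}(q^v-1)\,\gamma_{t-1}(u,n-2),\\
Y&=\alpha_t(d)+q^{d-1}(q^e-1)\,\alpha_{t-1}(d-1).
\end{align*}
Then, for every $q$,
\[
d_r\bigl(C_{\mathrm{Pf}}(t;n)\bigr)=\frac{\alpha_t(n)-\max(X,Y)}{q-1}.
\]
\end{corollary}

\begin{proof}
Let $s=\binom n2-r$. By \eqref{weights} and Theorem \ref{altmain}, it
suffices to show that $X$ and $Y$ are the values of $N_{2t}$ on
$\Alt(\lex_n(s))$ and $\Alt(\colex_n(s))$.

We have $\colex_n(s)=G_d(D)$, where $D$ consists of $e$ cells of one
column. So Lemma \ref{split}(i) gives the value
$f_{d,t}(0)+(q^e-1)f_{d,t}(1)=Y$.

The space $\Alt(\lex_n(s))$ consists of the matrices
$\left(\begin{smallmatrix}P&Q\\-Q^T&C\end{smallmatrix}\right)$, where
$P\in\Alt_u$ and $Q\in\Mat_{u,n-u}$ are arbitrary, and $C$ is supported
on $v$ fixed edges through one vertex. The case $C=0$ contributes
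$\gamma_t(u,n)$. Each of the other $q^v-1$ values of $C$ has rank two.
After a congruence in the last $n-u$ coordinates, we may write it as
$\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ with
$J\in\Alt_2$ invertible. Split $Q=(Q_1\ \ Q_2)$ accordingly. Taking the
Schur complement of $J$ shows that the whole matrix has rank
\[
2+\rk M(P+Q_1J^{-1}Q_1^T,\,Q_2).
\]
For each of the $q^{2u}$ choices of $Q_1$, the matrix
$P+Q_1J^{-1}Q_1^T$ runs over $\Alt_u$ as $P$ does. So each nonzero $C$
contributes $q^{2u}\gamma_{t-1}(u,n-2)$, and the total is $X$.
\end{proof}

\begin{remark}
Both graphs are needed. Take $n=5$ and $t=1$. For $s=4$ we have $X=q^4$
and $Y=2q^3-q^2$, so $X>Y$. For $s=6$ we have $X=2q^4-q^2$ and
$Y=q^5+q^3-q^2$, so $Y>X$.
\end{remark}

\section{Conjugacy classes}

In Theorem \ref{altmain}, the graph that bounds a given space $L$ does not
depend on $t$. The theorem therefore applies to any nonincreasing
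function of the rank. Here is one example.

\begin{corollary}
Let $q=p$ be prime. Consider the groups $\Gamma$ whose commutator
subgroup $\Gamma'$ is central, with $\Gamma'\cong\F^s$ and
$\Gamma/\Gamma'\cong\F^n$, where $1\leq s\leq\binom n2$. The largest number
of conjugacy classes of such a group is
\[
\max_{G\in\{\lex_n(s),\,\colex_n(s)\}}\ \sum_{M\in\Alt(G)}p^{\,n-\rk M}.
\]
\end{corollary}

\begin{proof}
The commutator induces an alternating bilinear map
$\beta:\F^n\times\F^n\to\Gamma'$ whose values span $\Gamma'$. Hence the
forms $\phi\circ\beta$, for $\phi\in(\Gamma')^*$, make up an
$s$-dimensional subspace $L\subset\Alt_n$. The number of conjugacy
classes is the number of commuting pairs divided by $|\Gamma|$. By
\eqref{characters}, this is
\[
p^{s-n}z_\beta(\F^n,\F^n)=\sum_{M\in L}p^{\,n-\rk M}.
\]
Theorem \ref{altmain} and Lemma \ref{abel} give the upper bound.

For any graph $G$ with $s$ edges, the set $\F^n\times\F^G$ with product
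\[
(x,z)(x',z')=\bigl(x+x',\ z+z'+(x_ix'_j)_{ij\in G,\ i<j}\bigr)
\]
is a group of the required kind with $L=\Alt(G)$. So the bound is
attained.
\end{proof}

\section{Open problems}

\subsection{The extremal spaces}
We have found the maxima, but we have not classified the spaces that
attain them. These need not be unique. In $\Mat_{2,3}$, the space
$\Lex_{2,3}(4)$ and the space of matrices with zero last column each
contain $q^3+q^2-q$ matrices of rank at most one. They are not
equivalent, since only the second has a nonzero common kernel.

\begin{problem}
For $s>tm$, classify the $s$-dimensional subspaces of $\Mat_{\ell,m}$
that maximize $N_t$.
\end{problem}

\subsection{Symmetric matrices}
Beelen, Johnsen, and Singh \cite{BJS} found the minimum distance of the
codes of symmetric determinantal varieties for odd $q$. Our argument
does not extend to these codes. Bordering a symmetric matrix introduces a
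quadratic condition on the new diagonal entry, so the set $E$ in Lemma
\ref{initial} is no longer linear. In fact, Borel-fixed spaces need not be
extremal. Among symmetric $2\times2$ matrices, the hyperplane $M_{12}=0$
contains $2q-1$ matrices of rank at most one, while the Borel-fixed
hyperplane $M_{22}=0$ contains only $q$.

\begin{problem}
Determine the higher weights of the symmetric determinantal codes.
\end{problem}

\end{document}
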